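# A sharp gap theorem for off-diagonal Ramsey numbers of ordered trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gishboliner, Kravtsov and Li characterized the ordered trees $T$ with $R_<(T,K_n)=O(n)$. For the remaining trees, their general lower bound exceeds $n$ only by the square root of the inverse Ackermann function. We prove that every remaining tree satisfies $R_<(T,K_n)=\Omega(n\sqrt{\log n})$. This is best possible: a five-vertex ordered path has Ramsey number $\Theta(n\sqrt{\log n})$. These results answer two of their questions in the negative. We also complete the determination, up to constant factors, of the Ramsey numbers of all obstructions in their characterization.

## 1. Introduction

An *ordered graph* is a graph with a linear order on its vertices. Copies must preserve the order and need not be induced. The Ramsey number $R_<(F,K_n)$ is the least $N$ such that every $F$-free ordered graph on $N$ vertices has an independent set of size $n$. It is unchanged when the order of $F$ is reversed. We write $\alpha(G)$ for the independence number. All trees have at least one edge.

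### Known results

An ordered tree is *increasing* if it can be built from an edge by repeatedly adding a new last vertex adjacent to the first vertex, or a new first vertex adjacent to the last vertex. A *$z$-tree* is obtained from an increasing tree with first vertex $x$ and last vertex $y$ by adding any number of leaves before $x$, adjacent to $y$, and any number of leaves after $y$, adjacent to $x$.

The *segments* of an ordered tree are the subtrees obtained by cutting at every vertex $v$, other than the first and last, for which no edge $uw$ has $u<v<w$. Consecutive segments share the cut vertex.

The main theorem of Gishboliner, Kravtsov and Li is the following.

**Theorem A** ([5, Theorem 1.5]). *For an ordered tree $T$, the following are equivalent:*

1. *$T$-free ordered graphs have bounded chromatic number;*
2. *$R_<(T,K_n)=O(n)$;*
3. *every segment of $T$ is a $z$-tree.*

This answered a question of Axenovich, Rollin and Ueckerdt [2]. As reported in [5], the equivalence of 1 and 3 was found independently by Briański, Davies, Galewski and Walczak.

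The main implication is $2\Rightarrow3$. Its proof builds on work of Füredi, Kostochka, Mubayi and Verstraëte [4] and uses six ordered paths, given here by their edges:

$$F_1=\{12,34,14\},\qquad F_2=\{12,23,14\},\qquad F_3=\{13,24,14\},$$
$$F_4=\{12,13,24\},\qquad Q=\{13,23,24,15\},\qquad R=\{13,23,14,25\}.$$

**Theorem B** ([5, Corollary 5.6 and Theorems 1.8–1.12]). *If some segment of an ordered tree $T$ is not a $z$-tree, then $T$ contains one of these six paths or its reversal. Their Ramsey numbers satisfy the following bounds, where $\mathsf a(n)$ is the inverse Ackermann function.*

| $F$ | $R_<(F,K_n)$ |
|---|---|
| $F_1,F_2,F_4$ | $\Theta(n\log n)$ |
| $F_3$ | $\Theta(n\log n/\log\log n)$ |
| $R$ | $\Omega(n\log n/(\log\log n)^2)$ and $O(n\log n/\log\log n)$ |
| $Q$ | $\Omega(n\sqrt{\mathsf a(n)})$ |

Thus the best previous lower bound for all trees failing condition 3 was $\Omega(n\sqrt{\mathsf a(n)})$. The authors of [5] asked:

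- **Problem 8.2.** Is there an ordered tree whose Ramsey number is superlinear but at most $n\log^{o(1)}n$? They suspected that $Q$ might be one.
- **Problem 8.3.** For ordered trees, does $R_<(T,K_n)\ge n\log^{\Omega(1)}n$ imply $R_<(T,K_n)\ge n\log^{1-o(1)}n$?

### New results

We prove the optimal quantitative form of the implication $2\Rightarrow3$.

**Theorem 1.** *There is an absolute constant $c>0$ such that every ordered tree $T$ with a segment that is not a $z$-tree satisfies*
$$R_<(T,K_n)\ge c\,n\sqrt{\log n}\qquad\text{for all }n\ge2.$$
*In particular, the conditions of Theorem A are equivalent to $R_<(T,K_n)=o(n\sqrt{\log n})$. The bound is best possible up to the value of $c$.*

Both the bound and its sharpness come from determining the Ramsey number of $Q$.

**Theorem 2.** $R_<(Q,K_n)=\Theta(n\sqrt{\log n})$.

Hence Problems 8.2 and 8.3 both have negative answers. The method for the upper bound also closes the other gap in the table.

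**Theorem 3.** $R_<(R,K_n)=\Theta\big(n\log n/(\log\log n)^2\big)$.

Both bounds in Theorem 2 are new. In Theorem 3 the upper bound is new, and the lower bound is from [5].

*Proof of Theorem 1 from Theorem 2.* By Theorem B, $T$ contains one of six fixed paths or its reversal. By Theorems B and 2, each of these has Ramsey number $\Omega(n\sqrt{\log n})$. Decreasing $c$ covers small $n$. For sharpness, $Q$ fails condition 3 by Theorems A and 2, and it attains the bound. ∎

Sections 2 and 3 prove the lower bound in Theorem 2. Section 4 proves the upper bounds.

## 2. A $Q$-free construction

**Proposition 4.** *For every sufficiently large integer $h$, there is a $Q$-free ordered graph on $N\le2^{O(h^2)}$ vertices with independence number at most $30N/h$.*

This implies the lower bound in Theorem 2. Take $h=\lfloor c_0\sqrt{\log n}\rfloor$, with $c_0$ small enough that the graph $H$ of Proposition 4 has at most $\sqrt n$ vertices. Take $\lfloor(n-1)/\alpha(H)\rfloor\ge n/(2\alpha(H))$ disjoint copies of $H$. Their union is $Q$-free because $Q$ is connected. It has independence number less than $n$ and at least $nh/60$ vertices.

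Like the randomized Tutte construction in [5], our graph is a union of random injections. It has $h$ levels of equal size. Each vertex carries a binary word and is positioned according to a prefix of that word. A vertex receives its backward neighbours through "ports", which are prefixes of their words. The order of these ports excludes $Q$.

We will need about $h\ln(\delta+1)/\delta$ backward neighbours from the level at distance $\delta$. The following parameters provide them while using only $O(h)$ letters per level.

### Parameters

For $1\le\delta<h$, put
$$d_\delta=\left\lceil\frac{h\ln(\delta+1)}{\delta}\right\rceil,\qquad g(\delta)=\lceil\ln^4(\delta+1)\rceil .$$
Let $g_*=\lceil\ln^4h\rceil$. For $1\le g\le g_*$, let $q_g$ be the least power of two with $q_g\ge2g^2$, and put $k_g=1+\log_2q_g$. Then $\sum_g1/q_g<1$ and $k_g=O(\log(2g))$.

There is an absolute constant $C_0\ge1$ such that, for every $g$,
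$$\sum_{\delta:\,g(\delta)=g}d_\delta\le \frac{C_0h}{k_g}.\tag{1}$$
Indeed, $d_\delta\le6hf(\delta+1)$, where $f(x)=(\ln x)/x$. For $g=1$, only $\delta=1$ occurs. For $g\ge2$, the integers $\delta+1$ lie in $(e^{(g-1)^{1/4}},e^{g^{1/4}}]$, where $f$ is decreasing. Comparison with the integral bounds $\sum f(\delta+1)$ by
$$(g-1)^{1/4}e^{-(g-1)^{1/4}}+\tfrac12\big(\sqrt g-\sqrt{g-1}\big)=O(g^{-1/2})=O(1/k_g).$$

Let $D$ be the power of two with $4C_0h\le D<8C_0h$, and put $\ell=3D$. For large $h$, every $q_g$ divides $D$, and $k_g\le D$. Choose disjoint integer intervals
$$J_1<J_2<\dots<J_{g_*}\quad\text{in }[D],\qquad |J_g|=D/q_g.$$

### Vertices

For binary words, $w\preceq y$ means that $w$ is a prefix of $y$. Two words are *incomparable* if neither is a prefix of the other. We order words lexicographically, with each word preceding its proper extensions.

Put
$$Y=\{0,1\}^{(h+1)\ell},\qquad V=[h]\times[D]\times Y,\qquad m=D|Y|.$$
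The vertex $(i,\sigma,y)$ has *level* $i$, *type* $\sigma$ and *word* $y$. Its *address* is the prefix of $y$ of length $i\ell$. Each level has $m$ vertices, and $|V|=hm=2^{O(h^2)}$.

Order $V$ by address, breaking ties by word and then by type. A *bag* is the set of all vertices with a given level, type and address.

### Ports

Let $v=(i,\sigma,y)$ and $g\le g_*$. A *$g$-stem* of $v$ is a word $w$ such that $w0\preceq y$ and
$$|w|=(i-1)\ell+t\quad\text{for some }t\in\sigma+J_g\text{ divisible by }k_g.$$
Each $g$-stem $w$ gives $q_g$ words $w1u$, with $u\in\{0,1\}^{k_g-1}$. We call these the *$g$-candidates* of $v$. Their lengths lie in $((i-1)\ell,i\ell]$, and they depend only on the bag of $v$.

Call $v$ *good* if, for every $g\le g_*$, it has at least $D/(4k_g)$ $g$-candidates.

**Lemma 5.** *At least half of the vertices are good.*

*Proof.* Fix $i$ and $\sigma$, and choose $y$ uniformly. For each $g$ there are at least $\lfloor D/(q_gk_g)\rfloor$ admissible values of $t$. Since $q_gk_g\le(\ln h)^{O(1)}$, this number is at least both $\sqrt h$ and $3D/(4q_gk_g)$.

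Each admissible value gives a stem independently with probability $1/2$. By Chernoff's bound, at least a third of them do so, except with probability $e^{-\Omega(\sqrt h)}$. In that case there are at least $D/(4k_g)$ $g$-candidates. A union bound over $g$ finishes the proof. ∎

If $w,w'$ are stems of $v$ with $|w|<|w'|$, then the candidates from $w'$ extend $w0$, while those from $w$ extend $w1$. Hence all candidates of $v$ are pairwise incomparable, and its $g'$-candidates precede its $g$-candidates whenever $g'>g$.

Let $v$ be a good vertex of level $i$. By (1), for each $j<i$ we can choose a set $P_j(v)$ of exactly $d_{i-j}$ of its $g(i-j)$-candidates, with these sets pairwise disjoint. Since $g(i-j)$ is nonincreasing in $j$, we can arrange that
$$P_1(v)<P_2(v)<\dots<P_{i-1}(v).\tag{2}$$
Make the same choice for all vertices in a bag.

For a level $j$ and a word $p$, define
$$A_j(p)=\{(j,\sigma,y)\in V:p\preceq y\},$$
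$$B_j(p)=\{v\text{ good, of level greater than }j:\ p\in P_j(v)\}.$$
Call $p$ a *$j$-port* if $B_j(p)\ne\varnothing$.

The length of a $j$-port $p$ determines the level $i$ of the vertices in $B_j(p)$. We call $i$ the *level of $p$*. It also determines $g=g(i-j)$, and hence the stem $w$ of $p$, which is obtained by deleting the last $k_g$ letters. The address of every vertex in $B_j(p)$ extends $w0$.

**Lemma 6.** *Let $p$ be a $j$-port.*

(a) $|B_j(p)|\le|A_j(p)|$.

(b) *Suppose that $p$ is a proper prefix of a $j$-port $p'$. Then $p$ is a prefix of the stem of $p'$. Consequently, the addresses in $B_j(p')$ extend $p$, and $B_j(p)<B_j(p')$.*

*Proof.* Let $i,g,w$ be as above, with $|w|=(i-1)\ell+t$.

(a) A vertex of $B_j(p)$ has level $i$, a type in $t-J_g$, and a word extending $w0$. Therefore
$$|B_j(p)|\le\frac D{q_g}\,|Y|\,2^{-|w|-1}=D|Y|\,2^{-|p|}=|A_j(p)|.$$

(b) If $p'$ has level greater than $i$, its stem has length at least $i\ell\ge|p|$. If $p'$ has level $i$, then $|p'|-|p|$ is a positive multiple of $k_g$, so its stem again has length at least $|p|$. Finally, the addresses in $B_j(p)$ extend $w0$, while those in $B_j(p')$ extend $p$ and hence $w1$. ∎

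### Edges

Independently for every $j$ and every $j$-port $p$, choose a uniformly random injection
$$\varphi_{j,p}:B_j(p)\to A_j(p).$$
Join each $v\in B_j(p)$ to $\varphi_{j,p}(v)$, and say that this edge *uses* $p$. Let $G$ be the resulting graph on $V$.

The stem of $p$ has length at least $j\ell$. So the address of $\varphi_{j,p}(v)$ is a proper prefix of the address of $v$. In particular, the endpoint of lower level comes first in the vertex order.

**Lemma 7.** *Every outcome of $G$ is $Q$-free.*

*Proof.* Suppose that $v_1<\dots<v_5$ and that $v_1v_3,v_2v_3,v_2v_4,v_1v_5$ are edges. Let $p_1,p_2$ be the ports used by $v_1v_3,v_2v_3$. They are distinct candidates of $v_3$, so they are incomparable.

We first show that $p_1<p_2$. The addresses of $v_1$ and $v_2$ are both prefixes of the address of $v_3$. Since $v_1<v_2$, either $v_1$ has lower level than $v_2$, or their addresses agree. In the first case, $p_1<p_2$ by (2). In the second case, the word of $v_1$ is at most the word of $v_2$. These words extend $p_1$ and $p_2$ respectively, so again $p_1<p_2$.

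Let $p'$ be the port used by $v_1v_5$. Both $p_1$ and $p'$ are prefixes of the word of $v_1$, and they differ by injectivity. If $p'$ were a prefix of $p_1$, Lemma 6(b) would give $v_5<v_3$. So $p_1$ is a proper prefix of $p'$, and Lemma 6(b) shows that the address of $v_5$ extends $p_1$.

In the same way, the address of $v_4$ extends $p_2$. As $p_1<p_2$ are incomparable, $v_5<v_4$, a contradiction. ∎

## 3. The independence number

**Lemma 8.** *With positive probability, $G$ has no independent set of $15m$ good vertices.*

Lemmas 5, 7 and 8 prove Proposition 4, by passing to the subgraph induced by the good vertices.

We prove Lemma 8 by a weighted union bound. The *profile* of a set $I$ is the list of the sizes of its intersections with the bags. Every bag has between $2^\ell$ and $m$ vertices. Since $\ln(m+1)=O(h^2)$ and $\ell\ge h$, the number of profiles is at most
$$(m+1)^{hm/2^\ell}\le e^m.\tag{3}$$

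Fix a profile of a set of $15m$ good vertices, and let $I$ be any set with this profile. The functions $\xi,\lambda,\theta,s$ defined below depend only on the profile.

### Step 1: the probability of independence

Each $B_j(p)$ is a union of bags. For a $j$-port $p$, put
$$\xi_j(p)=\frac{|I\cap B_j(p)|}{|A_j(p)|}\in[0,1].$$
For $1\le j\le i\le h$ and $y\in Y$, let $\lambda_{j,i}(y)$ be the sum of $\xi_j(p)$ over all $j$-ports $p\preceq y$ of level at most $i$. Thus $\lambda_{j,j}=0$, and $\lambda_{j,i}$ is nondecreasing in $i$. Also, $\lambda_{j,i}(y)$ depends only on the first $i\ell$ letters of $y$.

A uniformly random injection $B\to A$ maps $I\cap B$ outside $I\cap A$ with probability at most $(1-|I\cap A|/|A|)^{|I\cap B|}$. Our injections are independent, so
$$\Pr(I\text{ is independent})\le\exp\Big(-\sum_{j,p}\xi_j(p)|I\cap A_j(p)|\Big)=\prod_{(j,\sigma,y)\in I}e^{-\lambda_{j,h}(y)}.\tag{4}$$

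### Step 2: weights

For $\delta\ge0$, put $\beta_\delta=(\delta+2)/(2\delta+2)$. Then $\beta_0=1$, $\beta_\delta\in(1/2,1]$, and
$$\frac{\beta_\delta}{\beta_{\delta-1}}=1-\frac1{(\delta+1)^2}\qquad(\delta\ge1).$$
Define functions $\theta_1,\dots,\theta_h$ on $Y$ recursively by
$$\sum_{j\le i}\beta_{i-j}\,s_{j,i}=1,\qquad\text{where }s_{j,i}=\theta_je^{-\lambda_{j,i}}.\tag{5}$$
The term $j=i$ equals $\theta_i$, so (5) determines $\theta_i$. It depends only on the first $i\ell$ letters.

Informally, one unit of weight is shared among the levels. The weight of level $j$ decays as $\lambda_{j,i}$ grows, and each new level receives whatever has been lost.

We claim that $\theta_i>0$ and that
$$\ln\frac1{\theta_i}\le2\sum_{j<i}s_{j,i}\ln(i-j+1).\tag{6}$$
This holds for $\theta_1=1$. Given positivity at earlier levels, put $z_j=\beta_{i-j-1}s_{j,i}$ for $j<i$. Since $0<s_{j,i}\le s_{j,i-1}$, equation (5) for $i-1$ gives $\sum_{j<i}z_j\le1$. Equation (5) for $i$ gives
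$$\theta_i=\Big(1-\sum_{j<i}z_j\Big)\cdot1+\sum_{j<i}z_j\cdot\frac1{(i-j+1)^2}.$$
This is a convex combination of positive numbers, so $\theta_i>0$. Convexity of $-\ln$ and $z_j\le s_{j,i}$ give (6).

Positivity and (5) also give
$$\sum_{j\le i}s_{j,i}\le2.\tag{7}$$

### Step 3: vertices of $I$ force weight to decay

We claim that for all $j<i$,
$$d_{i-j}\sum_{(\sigma,y):\,(i,\sigma,y)\in I}s_{j,i}(y)\ \le\ 2D\sum_{y\in Y}\big(s_{j,i-1}(y)-s_{j,i}(y)\big).\tag{8}$$

Let $\mathcal P$ be the set of $j$-ports of level $i$. Let $p\in\mathcal P$ have stem $w$. Since $|w|\ge j\ell$, the function $\theta_j$ takes a constant value $\theta_j(w)$ on the words extending $w$. Put
$$\rho(p)=\theta_j(w)\exp\Big(-\sum_{p'}\xi_j(p')\Big),$$
where $p'$ ranges over the $j$-ports that are proper prefixes of $p$.

By Lemma 6(b), all these $p'$ are prefixes of $w$. Hence $s_{j,i}(y)\le\rho(p)$ for every $(i,\sigma,y)\in B_j(p)$. Each good vertex of level $i$ lies in exactly $d_{i-j}$ of the sets $B_j(p)$. So the left side of (8) is at most
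$$W:=\sum_{p\in\mathcal P}\rho(p)\,|I\cap B_j(p)|=\sum_{p\in\mathcal P}\rho(p)\,\xi_j(p)\,|A_j(p)|.$$

On the other hand, telescoping along the prefixes of $y$ gives
$$s_{j,i-1}(y)-s_{j,i}(y)=\sum_{p\in\mathcal P,\ p\preceq y}\rho(p)\big(1-e^{-\xi_j(p)}\big)\ge\frac12\sum_{p\in\mathcal P,\ p\preceq y}\rho(p)\xi_j(p),$$
because $0\le\xi_j(p)\le1$. Exactly $|A_j(p)|/D$ words of $Y$ extend $p$. Summing over $y$ shows that the right side of (8) is at least $W$. This proves (8).

### Step 4: the product of the weights

By (6), (8) and $d_\delta\ge h\ln(\delta+1)/\delta$,
$$\sum_{(i,\sigma,y)\in I}\ln\frac1{\theta_i(y)}\le\frac{4D}h\sum_{y\in Y}\ \sum_{1\le j<i\le h}(i-j)\big(s_{j,i-1}(y)-s_{j,i}(y)\big).$$
For fixed $y$ and $j$, summation by parts gives
$$\sum_{i=j+1}^h(i-j)(s_{j,i-1}-s_{j,i})=\sum_{i=j}^{h-1}s_{j,i}-(h-j)s_{j,h}\le\sum_{i=j}^{h-1}s_{j,i}.$$
By (7), the sum of the last expression over $j$ is at most $2h$. Therefore
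$$\sum_{(i,\sigma,y)\in I}\ln\frac1{\theta_i(y)}\le8D|Y|=8m.\tag{9}$$

### Step 5: the union bound

For $v=(j,\sigma,y)$, put $s(v)=s_{j,h}(y)$. By (7), $\sum_{v\in V}s(v)\le2m$. By (4) and (9),
$$\Pr(I\text{ is independent})\le e^{8m}\prod_{v\in I}s(v).$$
The function $s$ is the same for all sets with the fixed profile. Hence the expected number of independent sets with this profile is at most
$$e^{8m}\frac{(2m)^{15m}}{(15m)!}\le e^{8m}\Big(\frac{2e}{15}\Big)^{15m}\le e^{-7m},$$
where we used $2e^2<15$. By (3), the probability that some set of $15m$ good vertices is independent is at most $e^{-6m}<1$. This proves Lemma 8, and with it the lower bound in Theorem 2. ∎

## 4. Upper bounds

Let $F\in\{Q,R\}$, and let $G$ now be any $F$-free ordered graph on $[N]$, with $N$ large. Put $L=\log_2N$. We prove that
$$\alpha(G)=\Omega\Big(\frac N{\sqrt L}\Big)\ \text{ if }F=Q,\qquad \alpha(G)=\Omega\Big(\frac{N(\log L)^2}{L}\Big)\ \text{ if }F=R.\tag{10}$$
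These give the upper bounds in Theorems 2 and 3.

Let $U$ be the set of vertices with a forward neighbour, that is, a neighbour later in the order. Its complement is independent, so we may assume $|U|\ge N/2$. For $a\in U$, let $r(a)$ be the last neighbour of $a$.

Fix an integer $1\le K\le L$. Call an edge $ac$, with $a<c$, *loose* if
$$r(a)-c>2^{-K-1}(r(a)-a).$$
We will pass to an induced subgraph in which all edges are loose, and then count loose edges.

### A sparse induced subgraph

**Lemma 9.** *Suppose that every vertex of a set $X$ has a neighbour after all of $X$. Then $G[X]$ has at most $2|X|$ edges.*

*Proof.* The last vertex of $F$ is a leaf, so $G[X]$ contains no copy of $F-5$. In $G[X]$, mark the longest forward edge at every vertex. If $F=Q$, also mark the longest backward edge at every vertex. If $F=R$, mark the shortest backward edge instead.

An unmarked edge would be the edge $23$ in a copy of $Q-5=\{13,23,24\}$, or the edge $13$ in a copy of $R-5=\{13,23,14\}$, respectively. So every edge is marked. ∎

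The next lemma uses random marking as in [5, Lemma 7.1], applied to intervals at many scales.

**Lemma 10.** *Suppose that $G$ has at most $dN$ loose edges, and put $\pi=K/(8L)$. Then $G$ has an induced subgraph with at least $\pi N/8$ vertices and average degree at most $16(\pi d+2)$.*

*Proof.* Let $\mathcal Z$ consist of the real intervals
$$\big[u2^{bK-1},(u+2)2^{bK-1}\big),\qquad u,b\in\mathbb Z,\quad 0\le b\le L/K,$$
that meet $[N]$. Each point lies in at most $2(L/K+1)\le1/(2\pi)$ of them.

For $a\in U$, choose $b$ with $2^{bK}\le r(a)-a<2^{(b+1)K}$. Let $Z(a)\in\mathcal Z$ be the interval of length $2^{bK}$ whose second half contains $r(a)$. Then $a$ precedes $Z(a)$. If a forward neighbour $c$ of $a$ lies outside $Z(a)$, then $r(a)-c>2^{bK-1}$, so $ac$ is loose.

Mark each interval of $\mathcal Z$ independently with probability $\pi$. Let $S$ consist of those $a\in U$ for which $Z(a)$ is marked and no interval containing $a$ is marked. Since $a\notin Z(a)$, we have $\Pr(a\in S)\ge\pi/2$. Thus $\mathbb E|S|\ge\pi N/4$.

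If $a<c$ both belong to $S$, then $c\notin Z(a)$. So every edge inside $S$ is loose. A loose edge $ac$ with $Z(a)\ne Z(c)$ survives with probability at most $\pi^2$. An edge with $Z(a)=Z(c)$ survives with probability at most $\pi$. There are at most $2N$ edges of the latter kind, by Lemma 9 applied to each set $\{a:Z(a)=Z\}$.

Writing $e(S)$ for the number of edges in $S$, we get $\mathbb E\,e(S)\le\pi N(\pi d+2)$. Hence some outcome satisfies
$$|S|-\frac{e(S)}{8(\pi d+2)}\ge\frac{\pi N}8,$$
which gives both assertions. ∎

### Counting loose edges

For a loose edge $ac$ we have $c<r(a)$. Let $\nu(a,c)$ be the first neighbour of $a$ after $c$. Fix $t\ge2$. Call a loose edge *fast* if
$$\nu(a,c)-c\ge\frac{r(a)-c}{t},$$
and *slow* otherwise.

Suppose that $ac_1,\dots,ac_k$ are fast, with $a<c_1<\dots<c_k$. Then $r(a)-c_{i+1}\le(1-1/t)(r(a)-c_i)$. Since $ac_k$ is loose, $(1-1/t)^{k-1}>2^{-K-1}$. Therefore $k\le t(K+1)+1\le3tK$, and there are at most $3tKN$ fast edges.

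To count slow edges, fix $c$. Let $a_1<\dots<a_k<c$ be the vertices joined to $c$ by slow edges, and write $\nu_i=\nu(a_i,c)$.

**The case $F=Q$.** Take $t=2$. For $i\ge2$ we have $r(a_{i-1})\le\nu_i$. Otherwise the vertices
$$a_{i-1}<a_i<c<\nu_i<r(a_{i-1})$$
would form a copy of $Q$. Slowness now gives $r(a_i)-c>2(r(a_{i-1})-c)$. Since $a_1c$ is loose, for $i\ge2K+3$ we obtain
$$\nu_i-c\ \ge\ r(a_{i-1})-c\ \ge\ 2^{i-2}(r(a_1)-c)\ >\ 2^{i-K-3}(r(a_1)-a_1)\ \ge\ 2^K(c-a_i).$$

Thus all but at most $(2K+2)N$ slow edges $ac$ satisfy $\nu(a,c)-a\ge2^K(c-a)$. Each $a$ has at most $L/K$ forward edges with this property, because all distances lie between $1$ and $N$. We may therefore take
$$d=8K+2+L/K.$$

Choose $K=\lceil\sqrt L\rceil$. Then $\pi=\Theta(L^{-1/2})$ and $\pi d=O(1)$. Lemma 10 gives an induced subgraph with $\Omega(N/\sqrt L)$ vertices and bounded average degree. Turán's theorem yields the first bound in (10). This completes the proof of Theorem 2. ∎

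**The case $F=R$.** For $i<k$ we have $r(a_{i+1})\le\nu_i$. Otherwise the vertices
$$a_i<a_{i+1}<c<\nu_i<r(a_{i+1})$$
would form a copy of $R$. Slowness gives $r(a_{i+1})-c<(r(a_i)-c)/t$, so $k\le1+L/\log_2t$.

Choose $K=t=\lceil L^{1/3}\rceil$. We may take
$$d=3K^2+1+L/\log_2K=\Theta(L/\log L).$$
Lemma 10 gives an induced subgraph with $\Omega(NL^{-2/3})$ vertices and average degree $O(L^{1/3}/\log L)$.

Every neighbourhood in $G$ is $8$-colourable. Indeed, by Lemma 9 the backward neighbourhood of a vertex $v$ is $4$-degenerate, hence $5$-colourable. Inside the forward neighbourhood of $v$, no vertex $b$ has three forward neighbours $x<y<z$, since $vx,bx,vy,bz$ would form $R$. So the forward neighbourhood is $3$-colourable.

Alon [1] proved that an $M$-vertex graph with average degree $\Delta\ge1$ and $\kappa$-colourable neighbourhoods has independence number
$$\Omega\Big(\frac{M\log\Delta}{\Delta\log(\kappa+1)}\Big).$$
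Apply this to our induced subgraph, or apply Turán's theorem if its average degree is less than $3$. Since $(\log\Delta)/\Delta$ decreases for $\Delta\ge3$, we obtain
$$\alpha(G)=\Omega\Big(NL^{-2/3}\cdot\frac{(\log L)^2}{L^{1/3}}\Big).$$
This is the second bound in (10). Together with the lower bound in Theorem B, it proves Theorem 3. ∎

## 5. Remarks

**Infinitely many trees attain the bound.** Suppose that the first and last vertices of $T$ are adjacent. Obtain $T'$ by adding a new last vertex adjacent to the first vertex. In a $T'$-free graph, the longest forward edges of the vertices form a forest, and deleting them leaves a $T$-free graph. Passing to the larger colour class of this forest gives $R_<(T',K_n)\le2R_<(T,K_n)$.

The same holds for the mirror operation. Starting from $Q$ and iterating gives infinitely many trees with a single segment and Ramsey number $\Theta(n\sqrt{\log n})$.

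**Connected graphs.** Erdős [3] showed that for every $k$ there is an $\varepsilon>0$ such that, for all large $N$, some $N$-vertex graph has girth greater than $k$ and independence number at most $N^{1-\varepsilon}$. So every ordered graph containing a cycle has Ramsey number at least $n^{1+\Omega(1)}$. With Theorem 1, every connected ordered graph $F$ therefore satisfies $R_<(F,K_n)=O(n)$ or $R_<(F,K_n)=\Omega(n\sqrt{\log n})$.

Connectedness cannot be dropped: the forest $\{13,15,24\}$ has a superlinear Ramsey number that is $O(n\,\mathsf a(n))$ [5, Theorem 1.12].
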